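\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\ho}{\hat\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\UA}{UA}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\title[Uniform approximation: a criterion and sharp rates]{Uniform approximation: an exact criterion, sumsets and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

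\begin{abstract}
Kleinbock, Moshchevitin, Warren and Weiss turned Khintchine's construction of singular vectors into a sufficient condition for countably many Diophantine systems to share nontrivial points that are uniformly approximable at an arbitrary rate. Among other things, they deduced that analytic submanifolds of $\R^n$ of dimension $d\ge2$ outside rational hyperplanes contain totally irrational column vectors with uniform exponent at least $1/(n-d+1)$. We replace their condition by a weaker one, which for proper systems is also necessary. We also show that:
\begin{itemize}
\item a vector in $\R^2$ is a sum of two totally irrational $f$-uniform linear forms for every $f$ if and only if it is rational;
\item on affine subspaces with Diophantine direction, and on sufficiently curved submanifolds, the exponent $1/(n-d+1)$ can be raised to one of order $d/n$;
\item on almost every translate of such a subspace, the supremum of the exponent is exactly $(\sqrt{n+1}-\sqrt{n-d})^2/d$, with nine pairs $(n,d)$ left out. The same holds for $C^2$ submanifolds with Diophantine tangent spaces and codimension at least $d^2/4$.
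\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
An \emph{approximating function} is a non-increasing function $f:\R_{>0}\to\R_{>0}$. We write $|\cdot|$ for the supremum norm. A vector $x\in\R^n$ is \emph{totally irrational} if it lies on no rational affine hyperplane. Let $\UA^*_{1,n}(f)$ be the set of totally irrational $x$ such that, for all large $t$, the inequalities $0<|q|\le t$, $|q\cdot x-p|\le f(t)$ have a solution $(q,p)\in\Z^n\times\Z$. Khintchine \cite{Kh} and Jarn\'{\i}k \cite{J} proved that for $n\ge2$ this set is never empty.

The argument was carried over to manifolds and fractals in \cite{KMW}, and Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW} put it in the following setting. A \emph{Diophantine system} $\X$ on a metric space $Y$ is a countable family of continuous functions $d_s:Y\to[0,\infty)$ with heights $h_s>0$. The sets $d_s^{-1}(0)$ are its \emph{resonant sets}. A point $y$ belongs to $\UA_\X(f)$ if for all large $t$ some $s$ satisfies $h_s\le t$ and $d_s(y)\le f(t)$. Given systems $\X_1,\X_2,\dots$ on $Y$ and closed sets $R_1,R_2,\ldots\subset Y$, put
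\[
E(f)=\bigcap_i\UA_{\X_i}(f)\sm\bigcup_mR_m .
\]
In \cite{KMWW} the systems live on other spaces, into which $Y$ is mapped continuously, and each has its own function $f_i$. This is no more general: systems can be pulled back to $Y$, and one approximating function can be chosen to lie eventually below every $f_i$.

The main theorem of that paper \cite[Theorem 1.5]{KMWW} says that $E(f)$ is dense for every $f$ if $Y$ is locally compact and carries a countable collection $\mathcal L$ of closed sets with these properties:
\begin{itemize}
\item[(L1)] $\bigcup\mathcal L$ is dense, and for every $m$, every nonempty relatively open subset of any $L\in\mathcal L$ meets some $L'\in\mathcal L$ with $L'\not\subset R_m$ (total density);
\item[(L2)] if $L\in\mathcal L$ and $L\not\subset R_m$, then $L\sm R_m$ is dense in $L$;
\item[(L3)] every $L\in\mathcal L$ lies in a resonant set of $\X_i$, for every $i$.
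\end{itemize}
Uncountability is then deduced by adding points to the list $(R_m)$. Hong, Kleinbock and Neckrasov \cite{HKN} verified these hypotheses for many further systems.

We address two questions. When exactly does the conclusion hold? And for column vectors, where arbitrary rates are impossible, what is the best rate on a submanifold?

\subsection{The main result}
An \emph{$m$-fold resonant set} is an intersection $L_1\cap\dots\cap L_m$, where $L_i$ is a resonant set of $\X_i$. Let $Z_m$ be the union of all $m$-fold resonant sets. A subset of $Y$ is \emph{$m$-closed} if its intersection with each $m$-fold resonant set is closed. Let $\cl_m(S)$ be the smallest $m$-closed set containing $S$.

\begin{definition}
A \emph{Khintchine sequence} is a sequence of sets $S_m\subset Z_m\sm R_m$ such that $S_m\subset\cl_m(S_{m+1})$ for all $m\ge1$.
\end{definition}

Call a system \emph{proper} if, for each compact $C$ and each $t$, only finitely many $s$ with $h_s\le t$ satisfy $\min_Cd_s<1$. The usual systems of homogeneous, inhomogeneous, weighted and polynomial approximation are proper.

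\begin{theorem}\label{main}
Let $Y$ be a metric space which is complete or locally compact.
\begin{itemize}
\item[\rm(a)] If $(S_m)$ is a Khintchine sequence, then $S_1\subset\overline{E(f)}$ for every $f$.
\item[\rm(b)] Suppose that $Y$ is locally compact and separable and that the systems $\X_i$ are proper. Then $E(f)$ is nonempty for every $f$ if and only if there is a Khintchine sequence with $S_1\ne\varnothing$. It is dense for every $f$ if and only if there is one with $S_1$ dense.
\end{itemize}
\end{theorem}

Part (a) implies the theorem of \cite{KMWW}, and it applies in cases where no collection $\mathcal L$ exists; see Remark \ref{compare}.

\subsection{Sumsets}
By \cite[Theorem 1.12 and Remark 6.3]{KMWW}, for $n\ge3$ any $n-1$ translates of $\UA^*_{1,n}(f)$ intersect, and the sum of this set with itself is $\R^n$. The sumset problem for $n=2$ is posed there as open. Theorem \ref{main}(b) settles it, and shows that $n-1$ cannot be increased.

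\begin{corollary}\label{sums}
{\rm(a)} A vector $z\in\R^2$ lies in $\UA^*_{1,2}(f)+\UA^*_{1,2}(f)$ for every $f$ if and only if $z\in\Q^2$.

{\rm(b)} If $1$ and the $n^2$ coordinates of $z_1,\dots,z_n\in\R^n$ are linearly independent over $\Q$, then $\bigcap_{i=1}^n\big(\UA^*_{1,n}(f)+z_i\big)=\varnothing$ for some $f$.
\end{corollary}

The weaker fact that the sumset in (a) can differ from $\R^2$ can also be derived from the dimension estimates in \cite{BCC,DFSU}.

\subsection{Rates for column vectors}
For $x\in\R^n$, let $\ho(x)$ be the supremum of those $\mu$ for which $1\le q\le t$, $|qx-p|\le t^{-\mu}$ has a solution $(q,p)\in\Z\times\Z^n$ for all large $t$. Requiring this only for an unbounded set of $t$ defines $\omega(x)$. For a submanifold $Y\subset\R^n$ of dimension $d$ and codimension $k=n-d\ge1$, put
\[
\ho^*(Y)=\sup\{\ho(x):x\in Y\text{ is totally irrational}\}.
\]

Suppose that $Y$ is connected, analytic and not contained in a rational hyperplane, and that $d\ge2$. By \cite[Theorem 1.13]{KMWW}, and independently by Datta and Tamam \cite{DT},
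\begin{equation}\label{old}
\ho^*(Y)\ge\frac1{k+1}.
\end{equation}
To our knowledge this is the best lower bound known, apart from special manifolds such as rational quadrics. In the other direction, some affine subspaces satisfy $\ho^*(Y)\le(d+1)/k$; see \cite{KMW}, and \cite{N} for refinements. For recent work on curves see \cite{Mo}.

A substantial improvement of \eqref{old} needs a hypothesis, because $\ho^*(\R^d\times\{\theta\})\le\ho(\theta)=1/k$ for almost every $\theta\in\R^k$. Say that a $d$-dimensional linear subspace $T$ is of \emph{Roth type} if, for every $\eps>0$, the orthogonal projection to $T$ of any $c\in\Z^n\sm\{0\}$ has norm $\gg_\eps|c|^{-k/d-\eps}$. Almost every subspace is of Roth type, and so is every badly approximable one.

\begin{theorem}\label{every}
In each of the following cases, the totally irrational $x\in Y$ with $\ho(x)\ge\mu$ form an uncountable dense subset of $Y$.
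\begin{itemize}
\item[\rm(a)] $Y$ is an affine subspace whose direction is of Roth type, and $\mu<(\sqrt n-\sqrt k)^2/d$.
\item[\rm(b)] $Y$ is of class $C^\infty$, its second fundamental form in every nonzero normal direction has rank at least $\kappa\ge1$, and $\mu<\kappa/(16k+4\kappa)$.
\end{itemize}
\end{theorem}

These thresholds exceed $d/(4n)$ and $\kappa/(16n)$ respectively. Symmetric matrices of corank $l$ have codimension $l(l+1)/2$, so near a point with generic $2$-jet one can take $\kappa\ge d-\sqrt{2k}$.

The next theorem gives the exact rate for typical translates. Put
\[
\mu_{n,d}=\frac{(\sqrt{n+1}-\sqrt{n-d})^2}{d}.
\]

\begin{theorem}\label{sharp}
Let $d\ge3$ and $n\ge5$, or $d=2$ and $n\ge11$. Let $Y\subset\R^n$ be a $C^2$ submanifold of dimension $d<n$, almost all of whose tangent spaces are of Roth type. If $Y$ is affine, or if $d^2\le4k$, then
\[
\ho^*(Y+v)=\mu_{n,d}\qquad\text{for almost every }v\in\R^n .
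\]
If $d^2>4k\ge8$, then $\frac{d+2}{4k+2d}\le\ho^*(Y+v)\le\mu_{n,d}$ for almost every $v$. The upper bound does not need the hypothesis on tangent spaces.
\end{theorem}

\begin{remark}
(1) The threshold in Theorem \ref{every}(a) is at least $(\frac d{d+1})^2\mu_{n,d}$, so it is asymptotically optimal as $d\to\infty$, uniformly in $n$. The threshold in (b) is at least $\frac{\kappa d}{4(d+1)^2}\mu_{n,d}$, so it is optimal up to a constant factor when $\kappa\gg d$. For $n=100$ and $d=50$, the bound \eqref{old} is $0.019\ldots$, Theorem \ref{every}(a) gives $0.171\ldots$, and $\mu_{n,d}=0.177\ldots$.

(2) By Fubini's theorem, almost every rotation of any $C^2$ submanifold satisfies the hypothesis on tangent spaces. So does every connected analytic $Y$ on which each surjective linear map $\R^n\to\R^l$ has generic rank at least $ld/n$. This is the extremality criterion of \cite{ABRS}, applied to the Gauss map.
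\end{remark}

The bound \eqref{old} comes from rational subspaces that meet $Y$. We use rational points close to $Y$ instead. Theorem \ref{every} is proved in \S\ref{s:every}, and Theorem \ref{sharp} in \S\S\ref{s:lower}--\ref{s:upper}.

\section{Proof of the abstract criterion}

Write $d_{i,s}$ and $h_{i,s}$ for the data of $\X_i$. For $m,t\in\N$ put
\[
\Psi_m(y,t)=\max_{i\le m}\ \inf\big(\{1\}\cup\{d_{i,s}(y):h_{i,s}\le t\}\big).
\]
This function is upper semicontinuous in $y$ and non-increasing in $t$. On a given $m$-fold resonant set it vanishes identically once $t$ is large.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Part (a).} We follow Khintchine's method of nested neighborhoods. We may assume $f<1$. Let $z_1\in S_1$, and let $U_1$ be an arbitrarily small neighborhood of $z_1$ whose closure is complete and misses $R_1$. Choose $T_1$ with $\Psi_1(z_1,T_1)=0$.

Suppose we have an open set $U_m$, a point $z_m\in S_m\cap U_m$ and $T_m$ with $\Psi_m(z_m,T_m)=0$. Let
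\[
O=\{y\in U_m:\Psi_m(y,t)<f(t+1)\text{ for all }t\ge T_m\}.
\]
On an $m$-fold resonant set only finitely many of these open conditions matter, so $Y\sm O$ is $m$-closed. As $z_m\in O\cap\cl_m(S_{m+1})$, there is $z_{m+1}\in O\cap S_{m+1}$. Choose $T_{m+1}>T_m$ with $\Psi_{m+1}(z_{m+1},T_{m+1})=0$. Then choose an open set $U_{m+1}\ni z_{m+1}$ of diameter less than $1/m$, with closure in $U_m\sm R_{m+1}$, on which $\Psi_m(\cdot,t)<f(t+1)$ for $T_m\le t<T_{m+1}$.

The common point $y$ of the sets $U_m$ lies in no $R_m$. It satisfies $\Psi_i(y,t)<f(t+1)$ for all $i$ and all integers $t\ge T_i$. Hence $y\in E(f)$.

\smallskip\noindent\textbf{Step 2: Negligible sets.} Assume now the hypotheses of (b). Fix $m$. The function $\Psi_m(\cdot,t)$ is continuous. Its zero set $N_t$ is a locally finite union of $m$-fold resonant sets, and the sets $N_t$ increase to $Z_m$.

Call a set \emph{negligible} if it misses $E(f)$ for some $f$. A countable union of negligible sets is negligible. An \emph{$m$-box} at $z\in Z_m$ is a compact set of the form
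\[
\{y\in C:\Psi_m(y,t)\le g(t)\text{ for all }t\ge T\},
\]
where $C$ is a compact neighborhood of $z$, the function $g$ is positive, and $z\in N_T$. Let $S_m^*$ be the set of $z\in Z_m$ at which no $m$-box is negligible. We claim that
\begin{equation}\label{meets}
\text{every non-negligible $\sigma$-compact set meets }S_m^*.
\end{equation}

It suffices to show that a compact set $A$ disjoint from $S_m^*$ is negligible. Fix $T$. Each $z\in A\cap N_T$ has a negligible box. By adding inequalities or shrinking $C$, we may assume that this box is defined with the given $T$. The interiors of finitely many of the neighborhoods $C$ cover $A\cap N_T$, and $\Psi_m(\cdot,T)$ is bounded away from zero on the rest of $A$. So there is a positive function $g_T$ for which
\[
A_T=\{y\in A:\Psi_m(y,t)\le g_T(t)\text{ for all }t\ge T\}
\]
is negligible. Choose $f$ with $f(t)\le\min_{T\le t}g_T(t)$ for all $t\in\N$. Then $A\cap E(f)\subset\bigcup_TA_T$. Since $A\sm E(f)$ is negligible too, \eqref{meets} follows.

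\smallskip\noindent\textbf{Step 3: Small boxes.} Suppose that $Y\sm O$ is $m$-closed and $z\in O\cap N_T$. We find an $m$-box $B$ at $z$ with $B\cap Z_m\subset O$. Each set $N_t\sm O$ is closed. Choose a compact neighborhood $B_T$ of $z$ with $B_T\cap N_T\subset O$.

If $B_t$ is compact and $B_t\cap N_t\subset O$, then $\Psi_m(\cdot,t)$ is positive on the compact set $(B_t\cap N_{t+1})\sm O$. It therefore exceeds some $g(t)>0$ there. The set $B_{t+1}=\{y\in B_t:\Psi_m(y,t)\le g(t)\}$ satisfies $B_{t+1}\cap N_{t+1}\subset O$. Take $B=\bigcap_tB_t$.

\smallskip\noindent\textbf{Step 4: Part (b).} Put $S_m=S_m^*\sm R_m$. Suppose that some $z\in S_m$ lies outside $\cl_m(S_{m+1})$. As $S_{m+1}\subset Z_m$, Step 3 gives an $m$-box $B$ at $z$ that misses $S_{m+1}$. But $B\sm R_{m+1}$ is $\sigma$-compact and not negligible, which contradicts \eqref{meets} for $m+1$. So $(S_m)$ is a Khintchine sequence.

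If an open set $W$ meets every $E(f)$, then \eqref{meets}, applied to $W\sm R_1$, shows that $W$ meets $S_1$. Together with (a), this proves (b).
\end{proof}

\begin{remark}\label{compare}
(1) Assume (L1)--(L3) and put $S_m=\bigcup\mathcal L\sm R_m$. Let $F$ be a set that contains some $S_m$ and has closed intersection with every $L\in\mathcal L$. By (L2), $F$ contains every $L'\not\subset R_m$. By (L1) it then contains every $L$. We may take $F=\overline{S_1}$ and, by (L3), $F=\cl_m(S_{m+1})$. So $(S_m)$ is a Khintchine sequence with $S_1$ dense.

(2) On $\R^2$, let $\X_i$ consist of the functions $|qx_1-p|$ and $|qx_2-p|$, of height $q$, where $\gcd(p,q)=1$ and $i\mid q$. Let $(R_m)$ list the rational lines. No point is resonant for all the systems, so (L3) allows no nonempty $L$. However, if $D_m$ is the set of fractions with reduced denominator divisible by $m!$, then $S_m=D_m^2\sm R_m$ is a Khintchine sequence. Indeed, $\cl_m(S_{m+1})$ contains the lines $\{a\}\times\R$ with $a\in D_{m+1}$, except at most one, and hence all lines $\R\times\{a\}$ with $a\in D_m$.
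\end{remark}

\section{Sumsets and intersections of translates}

\begin{proof}[Proof of Corollary \ref{sums}]
Given $z_1,\dots,z_r\in\R^n$, let $\X_i$ consist of the functions $|q\cdot(x-z_i)-p|$, with $q\ne0$ and height $|q|$. Put $\X_i=\X_r$ for $i>r$. Let $(R_m)$ list all resonant hyperplanes of these systems, each infinitely often. Then $E(f)=\bigcap_i(\UA^*_{1,n}(f)+z_i)$.

Suppose that every $x\in Z_r$ lies in an $r$-fold resonant set $L_x$ such that each $r$-fold resonant set is contained in $L_x$ or disjoint from it. Then $\R^n\sm L_x$ is $m$-closed for all $m\ge r$. If $(S_m)$ is a Khintchine sequence and $x\in S_r$, induction shows that $L_x$ meets $S_m$ for all $m\ge r$. This is impossible, since $L_x\subset R_m$ for infinitely many $m$. So $S_r$ is empty, and hence so is $S_1$. By Theorem \ref{main}(b), some $E(f)$ is empty.

For (b), take $r=n$. If hyperplanes $q_i\cdot(x-z_i)=p_i$ have a common point, a nontrivial rational relation $\sum a_iq_i=0$ would give $\sum a_iq_i\cdot z_i\in\Q$, contrary to hypothesis. So every nonempty $n$-fold resonant set is a point, and we take $L_x=\{x\}$.

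For (a), take $z_1=0$ and $z_2=z$. As $\UA^*_{1,2}(f)$ is symmetric, $z$ lies in the sumset exactly when $E(f)\ne\varnothing$. A line is resonant for both systems only if its integer normal vector $q$ satisfies $q\cdot z\in\Q$. If $z\notin\Q^2$, all such lines are parallel. Take $L_x$ to be the one through $x$ if there is one, and $\{x\}$ otherwise.

Conversely, let $Nz\in\Z^2$ with $N\in\N$, and put $g(t)=f(Nt)/N$. By Khintchine's theorem there is $x\in\UA^*_{1,2}(g)$. Both $x$ and $z-x$ lie in $\UA^*_{1,2}(f)$.
\end{proof}

\section{Improved rates on subspaces and curved submanifolds}\label{s:every}

From now on we write $x=(x',x'')\in\R^d\times\R^k$. After a permutation of coordinates, $Y$ is locally a graph $y(u)=(u,F(u))$. If the graph of a matrix $M$ is of Roth type, then for every $\eps>0$ there is $\gamma>0$ with
\begin{equation}\label{roth}
|c'+M^{\mathsf T}c''|\ge\gamma|c''|^{-k/d-\eps}\qquad\text{for all }c\in\Z^n\text{ with }c''\ne0 .
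\end{equation}

We use the classical transference theorem of Khintchine and Mahler \cite[Ch.~XI, \S3]{Ca} in the following form.

\begin{lemma}\label{transfer}
Let $\mathcal B\subset\R^N$ be a symmetric convex body. If a translate of $\mathcal B$ misses a coset of $2\Z^N$, then some $c\in\Z^N\sm\{0\}$ satisfies $|c\cdot x|\le A$ on $\mathcal B$. Here $A\ge1$ depends only on $N$.
\end{lemma}

Fix a list $P_1,P_2,\dots$ of the primitive integer linear forms on $\R^{n+1}$ in which each form occurs infinitely often. Given $w>0$, $0<\sigma<1$ and a large number $X_1$, put
\begin{equation}\label{scales}
b=\frac{1+w}\sigma,\qquad X_{j+1}=X_j^b,\qquad\delta_{j-1}=X_j^{-\sigma}\qquad(j\ge1).
\end{equation}
Thus $\delta_j=\delta_{j-1}^b=X_j^{-1-w}$.

\begin{lemma}\label{limit}
Suppose that integer vectors $(q_j,p_j)$ satisfy $1\le q_j\ll X_j$, $|q_jx-p_j|\ll X_j^{-w}$ and $P_j(q_j,p_j)\ne0$ for all $j$. Then $x$ is totally irrational and $\ho(x)\ge w/b$.
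\end{lemma}

\begin{proof}
The inequality holds because $X_j^{-w}=X_{j+1}^{-w/b}$. If $P(1,x)=0$ for a primitive form $P$, then the integers $P(q_j,p_j)$ tend to zero. But infinitely many of them are nonzero.
\end{proof}

\begin{lemma}\label{spread}
Suppose that for all large $X$, locally uniformly in $y\in Y$, the dilate $X\cdot\big(Y\cap B(y,X^{-\sigma})\big)$ is $X^{-w}$-dense modulo $\Z^n$. Then the totally irrational points with $\ho\ge w\sigma/(1+w)$ form an uncountable dense subset of $Y$.
\end{lemma}

\begin{proof}
Let $y_0\in Y$, and let $q_j$ be an odd integer in $[2X_j,2X_j+2]$. At least two vectors $e_j\in\{0,1\}^n$ make $P_j(q_j,e_j)$ odd; choose one. Apply the hypothesis with $X=q_j/2$ and target $e_j/2$. We obtain, inductively, $y_j\in Y$ and $p_j\equiv e_j\pmod2$ with
\[
|y_j-y_{j-1}|\le\delta_{j-1},\qquad|q_jy_j-p_j|\le2X_j^{-w}.
\]
If $X_1$ is large, the $y_j$ converge to a point $x\in Y$ near $y_0$, and $|q_jx-p_j|\le10X_j^{-w}<1/2$. Lemma \ref{limit} applies. The point $x$ determines every $p_j$, so different sequences $(e_j)$ give different points.
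\end{proof}

\begin{proof}[Proof of Theorem \ref{every}(a)]
Let $Y$ be a translate of the graph of $M$. Suppose the density in Lemma \ref{spread} fails for some $X$ and $y$. Then, for a constant $a=a(M)>0$, a translate of
\[
\{x:|x'|\le aX^{1-\sigma},\ |x''-Mx'|\le X^{-w}\}
\]
misses $\Z^n$. Lemma \ref{transfer} gives $c\ne0$ with $|c'+M^{\mathsf T}c''|\ll X^{\sigma-1}$ and $|c''|\ll X^w$. If $kw<d(1-\sigma)$ and $X$ is large, this contradicts \eqref{roth}.

Put $w_0=\sqrt{n/k}-1$ and $\sigma=1-kw_0/d=kw_0(1+w_0)/d$. As $w$ increases to $w_0$, the exponent $w\sigma/(1+w)$ tends to $kw_0^2/d=(\sqrt n-\sqrt k)^2/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}(b)]
We use Poisson summation and stationary phase, as is customary for rational points near curved manifolds (see for example \cite{Hu}). Assume that
\begin{equation}\label{curved}
w<2\sigma,\qquad kw<\kappa(1/2-\sigma).
\end{equation}
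Put $\delta=X^{-\sigma}$ and $r=X\delta$. Let $\chi\ge0$ be a product of $d$ smooth bump functions of one variable with small support around $0$. For $\alpha\in\R^d$, $c\in\Z^k$ and $u$ in a compact set, define
\[
\Sigma(c)=r^{-d}\sum_{s\in X^{-1}(\Z^d+\alpha)}\chi\Big(\frac{s-u}\delta\Big)e^{2\pi iXc\cdot F(s)} .
\]
Then $|\Sigma(c)|\le\Sigma(0)\asymp1$. We claim that
\begin{equation}\label{expsum}
\Sigma(c)\ll(X\delta^2)^{-\kappa/2}\qquad\text{for }0<|c|\le\delta^{-2}.
\end{equation}

A symmetric matrix of rank $l$ has a nonzero principal minor of order $l$. By compactness, the Hessian of $c\cdot F/|c|$ at $u$ has a principal minor, of some order $l\ge\kappa$, which is uniformly bounded away from zero. Freeze the other $d-l$ variables and apply Poisson summation. The inner sum, divided by $r^l$, is at most
\[
\sum_{m\in\Z^l}\Big|\int_{\R^l}\chi(t)\,e^{2\pi i(Xc\cdot F(u+\delta t)-r\,m\cdot t)}\,dt\Big|
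\]
in absolute value, where $m\cdot t$ and $dt$ refer to the $l$ free variables.

Up to affine terms, the phase is $X\delta^2|c|$ times a function with bounded derivatives and uniformly nondegenerate Hessian. Hence each integral is $O((X\delta^2|c|)^{-l/2})$; see \cite[Ch.~VIII, \S3]{St}. Those $m$ whose distance from the gradient of $c\cdot F$ at $u$ in the free variables exceeds a large multiple of $1+|c|\delta$ contribute $O_N(r^{-N})$ in total, by integration by parts. The number of other $m$ is $\ll(1+|c|\delta)^l\ll|c|^{l/2}$. This proves \eqref{expsum}.

Given $\beta\in\R^k/\Z^k$, take a smooth $\phi\ge0$ on this torus, supported within $X^{-w}$ of $\beta$, with $\widehat\phi(0)=1$ and $\widehat\phi(c)\ll_N(1+X^{-w}|c|)^{-N}$. By \eqref{curved} and \eqref{expsum}, for small $\eps$ and large $X$,
\[
\sum_c\widehat\phi(c)\Sigma(c)=\Sigma(0)+O\big(X^{k(w+\eps)-\kappa(1/2-\sigma)}\big)>0 .
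\]
So some $s$ with $\chi((s-u)/\delta)\ne0$ has $Xy(s)$ within $X^{-w}$ of $(\alpha,\beta)$ modulo $\Z^n$. Lemma \ref{spread} now applies. Take $\sigma=\frac{2k+\kappa}{8k+2\kappa}$ and let $w$ increase to $\frac\kappa{4k+\kappa}$. Then \eqref{curved} holds, and $w\sigma/(1+w)\to\kappa/(16k+4\kappa)$.
\end{proof}

\section{The lower bound for almost every translate}\label{s:lower}

In \S\ref{s:every} the denominators were fixed in advance. Letting them vary replaces the condition $kw+d\sigma<d$ by $kw+d\sigma<d+1$. As in Beresnevich \cite{Be}, we look for rational points in a box adapted to the tangent space. The search can now be obstructed by a nearly tangent rational hyperplane. We have to show that this seldom happens at the very sparse set of points reached in earlier steps.

\begin{proposition}\label{lower}
Let $Y$ be a $C^2$ submanifold, almost all of whose tangent spaces are of Roth type. Let $w,\sigma,b$ be as in \eqref{scales}, with
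\begin{equation}\label{conditions}
kw+d\sigma<d+1,\qquad k(1+w-\sigma)<n(1-\sigma)b^{k+1}.
\end{equation}
Assume that $b<2$ or that $Y$ is affine. Then, for almost every $v$, the totally irrational points with $\ho\ge w/b$ are dense in $Y+v$.
\end{proposition}

\begin{proof}
The set $S$ of such points in $\R^n$ is invariant under rational translations. So it suffices to show that $S-Y'$ contains a set of positive measure, for every open piece $Y'\subset Y$ which is a graph.

\smallskip\noindent\textbf{Step 1: Cells.} Fix $\eps>0$, small in terms of $w,\sigma,n$. For some $\gamma>0$, the closed set $G$ of those $u$ for which $M=DF(u)$ satisfies \eqref{roth} has positive measure. Put $V=\prod_{j\ge1}(1+2^{-j})^{2k}$. Around a density point of $G$, choose a closed cube $U$ with
\begin{equation}\label{density}
V\vol(U\sm G)\le\tfrac12\vol U.
\end{equation}
We take $X_1$ large. Implied constants and the constant $K$ below do not depend on $X_1$ or $j$.

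Fix $\lambda\in(0,1)$, with $\lambda>b-1$ if $Y$ is not affine. The only cell of level $0$ is $U$. For $j\ge1$, the \emph{cells} of level $j$ are the dyadic subcubes of $U$ of a fixed side $\asymp\delta_{j-1}^\lambda$. For $u_1,u_2$ in one cell of level $j$ we then have
\begin{equation}\label{flat}
|(DF(u_1)-DF(u_2))e|\le2^{-j-1}\delta_j\qquad\text{whenever }|e|\le\delta_{j-1}.
\end{equation}
A cell $J$ is \emph{good} if it meets $G$. In that case let $M_J$ be the value of $DF$ at a chosen point of $J\cap G$.

\smallskip\noindent\textbf{Step 2: A tree of plates.} The \emph{plate} with center $\xi\in\R^n$ and side $a$ is the set $\xi+\{0\}\times[-a/2,a/2]^k$; its volume is $a^k$. Attach to $U$ the plate with center $0$ and side $1$.

Let $J$ be a good cell of level $j\ge1$. Cover each plate attached to its parent cell by a minimal grid of plates of side $\delta_j$. These are the \emph{tiles} of $J$, counted with multiplicity. A tile with center $\xi$ is \emph{fertile} if there are $(q,p)\in\Z^{n+1}$ and $e\in\R^d$ with
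\begin{equation}\label{fertile}
X_j\le q\le3X_j,\quad P_j(q,p)\ne0,\quad|e|\le\delta_{j-1},\quad|\xi+(e,M_Je)-p/q|\le\delta_j .
\end{equation}
Otherwise it is \emph{barren}. For each fertile tile choose one such $e$, and attach to $J$ the plate with center $\xi+(e,M_Je)$ and side $(1+2^{-j})\delta_j$.

This step multiplies the total volume by at most $(1+2^{-j})^{2k}$. So the plates attached to any one cell have total volume at most $V$.

\smallskip\noindent\textbf{Step 3: Few tiles are barren.} We claim that the barren tiles of a good cell $J$ of level $j$ have total volume at most $K^jX_j^{-\eps}$.

Write $X=X_j$, $r=X^{1-\sigma}$, $C=X^w$ and $M=M_J$. For a tile with center $\xi$, let
\[
\mathcal B=\{(q,p):|q|\le X,\ \ |p'-q\xi'|\le r,\ \ |p''-q\xi''-M(p'-q\xi')|\le1/C\}.
\]
An integer point of $2X(1,\xi)+\mathcal B$ at which $P_j$ is odd satisfies \eqref{fertile} with $e=p'/q-\xi'$. So if the tile is barren, Lemma \ref{transfer} gives a nonzero $(c_0,c)\in\Z\times\Z^n$ with
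\begin{equation}\label{trap}
|c_0+c\cdot\xi|\le A/X,\qquad|c'+M^{\mathsf T}c''|\le A/r,\qquad|c''|\le AC.
\end{equation}
Since $r>A$, we have $c''\ne0$.

Fix $c$ satisfying the last two inequalities. We count the tiles that satisfy the first for some $c_0$. For $1\le i\le j$ put
\[
\rho_i=\frac{\delta_{i-1}}{\delta_i},\qquad t_i=\max\Big(1,\frac{\rho_i}{r|c''|}\Big),\qquad h_i=t_i|c''|\delta_i=\max\Big(|c''|\delta_i,\frac{\delta_{i-1}}r\Big).
\]
Note that $\rho_j=rC$, that $h_{i+1}\le h_i/2$, and that $1/X\le h_j\le A/X$.

Let $\xi_1,\dots,\xi_j=\xi$ be the centers of the successive tiles from which our tile descends. By \eqref{flat},
\[
\xi_{i+1}-\xi_i=(e_i,Me_i)+(0,O(\delta_i)),\qquad|e_i|\le\delta_{i-1}.
\]
Hence $|c\cdot(\xi_{i+1}-\xi_i)|\ll h_i$, and therefore
\[
|c_0+c\cdot\xi_i|\ll h_i\qquad(1\le i\le j).
\]
So at every level, $\xi_i$ lies in a slab of its grid which is $O(t_i)$ tiles thick.

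There are $O(|c''|)$ choices of $c_0$. Given $c_0$, there are $O(t_1\delta_1^{1-k})$ choices of the first tile, and then $O(t_i\rho_i^{k-1})$ choices of the $i$th. Multiplying these numbers by $\delta_j^k$, we see that the tiles in question have total volume at most
\begin{equation}\label{onec}
O(1)^j\,|c''|\delta_j\,t_1\cdots t_j\le O(1)^jX^{-1}t_1\cdots t_{j-1}.
\end{equation}

By \eqref{roth} and \eqref{trap}, $r|c''|\gg r^{n/k-O(\eps)}$. For $i\le j-k-1$ we have $\rho_i\le X^{(1+w-\sigma)b^{-k-1}}$, so $t_i=1$ by the second inequality in \eqref{conditions}. At most $k$ factors remain on the right of \eqref{onec}, and each is $O(C/|c''|)$. Thus \eqref{onec} is at most $O(1)^jX^{-1}(C/|c''|)^k$.

Finally, by \eqref{roth}, the vectors $c'+M^{\mathsf T}c''$ with $|c''|\le T$, including $0$, are separated by $\gg T^{-k/d-\eps}$. So $O(T^{k+d\eps}r^{-d})$ of the nonzero ones have norm at most $A/r$. Summing over dyadic ranges of $|c''|$ bounds the barren volume by
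\[
O(1)^jX^{-1}C^{k+d\eps}r^{-d}=O(1)^jX^{kw+d\sigma-d-1+d\eps w}.
\]
The claim follows from the first inequality in \eqref{conditions}.

\smallskip\noindent\textbf{Step 4: Surviving translates.} A \emph{state} of level $j$ is a pair $(u,x)$, where $u$ lies in a good cell of level $j$ and $x$ lies in a plate attached to that cell. Its \emph{value} is $v=x-y(u)$, so that $x\in Y'+v$. For a fixed plate, the map $(u,x)\mapsto v$ is injective and preserves measure. In particular, the values of states of level $0$ have measure $\vol U$.

Let $(u,x)$ be a state of level $j-1$, and let $J$ be a cell of level $j$, inside the given one, that contains $u$. Call the state \emph{lost} if $J$ is not good, or $u$ is within $\delta_{j-1}$ of $\partial J$, or $x$ lies in a barren tile of $J$. If it is not lost, let $e$ be the vector chosen for a tile containing $x$. By \eqref{flat},
\[
\big(u+e,\ x+y(u+e)-y(u)\big)
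\]
is a state of level $j$ with the same value.

The cells that are not good but have a good parent have disjoint interiors and lie in $U\sm G$. So the values of all lost states have measure at most
\[
V\vol(U\sm G)+\vol U\sum_{j\ge1}\Big(O(\delta_{j-1}^{1-\lambda})+K^jX_j^{-\eps}\Big).
\]
By \eqref{density}, this is less than $\vol U$ when $X_1$ is large.

Hence a set of $v$ of positive measure admits successive states $(u_j,x_j)$ of all levels. For such $v$ we have $|u_{j+1}-u_j|\le\delta_j$. So $x_j$ converges to some $x\in Y'+v$, with $|x-x_j|\ll\delta_j$. By \eqref{fertile} and Lemma \ref{limit}, $x\in S$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{sharp}]
We choose $w_0>1/k$, put $\tau=kw_0$ and $\sigma=(d+1-\tau)/d$, and let $w$ increase to $w_0$. Then $b$ increases to $b_0=(1+w_0)/\sigma$, and the first inequality in \eqref{conditions} holds. At $w=w_0$ the second reads $\tau-k/n<(\tau-1)b_0^{k+1}$. So it holds for $w$ near $w_0$ provided that
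\begin{equation}\label{check}
\tau\ge4/3,\qquad b_0^{k+1}\ge4 .
\end{equation}

The limiting exponent is
\begin{equation}\label{variational}
\frac{w_0}{b_0}=\frac{w_0}{1+w_0}\Big(1-\frac{kw_0-1}d\Big).
\end{equation}
It is largest for $w_0=\sqrt{(n+1)/k}-1$. For this choice $\tau(2+w_0)=d+1$ and $b_0=d/\tau$, and the exponent is $kw_0^2/d=\mu_{n,d}$. Also, $b_0\le2$ exactly when $d^2\le4k$.

The number $\tau=\sqrt{k(k+d+1)}-k$ increases with $k$ and with $d$. Every pair $(k,d)$ in the theorem dominates one of $(1,4)$, $(2,3)$, $(9,2)$, and at these $\tau>1.39$. Moreover $b_0=\frac d{d+1}(2+w_0)\ge\frac23(2+\frac1k)$, which gives $b_0^{k+1}\ge4$. So \eqref{check} holds.

If $d^2>4k\ge8$, take instead $w_0=(d+2)/(2k+d)$. Then $b_0=2$ and \eqref{check} holds. The exponent is $(d+2)/(4k+2d)$.
\end{proof}

\section{The upper bound for almost every translate}\label{s:upper}

We count sequences of best approximations by means of the lattices $\Z^n+\Z p/q$, following Cheung and Chevallier \cite{Ch,CC}; see also \cite{BCC}. Taking $w_0=1/k$ in \eqref{variational} shows that $\mu_{n,d}\ge1/(k+1)$.

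\begin{proposition}\label{upper}
The set of $x\in\R^n\sm\Q^n$ with $\ho(x)>\mu_{n,d}$ and $\omega(x)>1/k$ has zero $k$-dimensional Hausdorff measure.
\end{proposition}

\begin{proof}
Fix $\mu>\mu_{n,d}$. It suffices to treat the points with $\ho(x)>\mu$. A vector $z=(q,p)$ is a \emph{best approximation} to $x$ if $p$ is a nearest integer point to $qx$ and $|qx-p|<|\tilde qx-\tilde p|$ for all integer $(\tilde q,\tilde p)$ with $0<\tilde q<q$. For such $z$ write $Q=\log q$ and $a=-\log|qx-p|$.

A \emph{chain} for $x$ is a sequence $z_0,\dots,z_J$ of best approximations, not necessarily consecutive, with
\[
0<Q_j<Q_{j+1}\le a_j/\mu\quad(0\le j<J),\qquad 1\le J\le\sqrt{a_J}.
\]
Put $\Delta_j=Q_{j+1}-Q_j$ and
\[
G_j=\max\big(\Delta_j,\ Q_{j+1}+d\Delta_j-na_j\big),\qquad\Phi_J=Q_0+\sum_{j<J}G_j .
\]

\smallskip\noindent\textbf{Step 1: Counting chains.} Fix $z_0$ and the integer parts of all the $Q_j$ and $a_j$, and let $x$ vary. We bound the number of choices of $z_{j+1}$ given $z_j$.

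The lattice $\Lambda=\Z^n+\Z p_j/q_j$ has covolume $1/q_j$, and its successive minima satisfy
\[
e^{-a_j}/2\le\lambda_1\le\dots\le\lambda_n\le1 .
\]
Indeed, a vector of $\Lambda\sm\Z^n$ equals $\tilde qp_j/q_j-\tilde p$ with $0<|\tilde q|\le q_j/2$. It is within $e^{-a_j}/2$ of $\tilde qx-\tilde p$, which has norm at least $e^{-a_j}$.

The vector $q_{j+1}p_j/q_j-p_{j+1}\in\Lambda$ has norm at most $2r$, where $r=e^{\Delta_j-a_j}$. It determines $z_{j+1}$ modulo $z_j$, so it leaves $O(e^{\Delta_j})$ choices. The number of such vectors of $\Lambda$ is $\ll\max_{0\le l\le n}r^l/(\lambda_1\cdots\lambda_l)$.

The terms with $l\le k$ are $O(e^{k\Delta_j})$. The others are $\ll q_j\max(r^{k+1},r^n)$. Moreover $q_jr^{k+1}\le e^{k\Delta_j}$, because $Q_{j+1}\le(k+1)a_j$. So there are $O(e^{k\Delta_j+G_j})$ choices of $z_{j+1}$. In all, there are at most $\exp(kQ_J+\Phi_J+O(J))$ chains with the given data.

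\smallskip\noindent\textbf{Step 2: A null set.} A chain confines $x$ to a ball of radius $O(e^{-Q_J-a_J})$. If $\lfloor a_J\rfloor=m$, there are $\exp O(\sqrt m\log m)$ possibilities for $J$ and the integer parts. Fix $\eps>0$, and consider only chains with $\Phi_J\le(k-\eps)a_J$. The sum of the $k$th powers of the corresponding radii is
\[
\ll\sum_m\exp\big(-\eps m+O(\sqrt m\log m)\big)<\infty .
\]
By the Hausdorff--Cantelli lemma, every $x$ outside a set of zero $k$-dimensional measure has the following property. For every $z_0$ and $\eps>0$, all chains for $x$ that start at $z_0$ and have $a_J$ large enough satisfy
\begin{equation}\label{survive}
\Phi_J>(k-\eps)a_J .
\end{equation}
Fix such an $x$ with $\ho(x)>\mu'>\mu$. We show that $\omega(x)\le1/k$.

\smallskip\noindent\textbf{Step 3: A monotone quantity.} Take $z_0$ with $q_0$ large. Let $z_{j+1}$ be the last best approximation with $Q\le a_j/\mu$. Then $a_{j+1}\ge(\mu'/\mu)a_j$, so all sufficiently long initial segments of $(z_j)$ are chains. As $Q_{j+1}\le na_j$, we have $\Delta_j\le G_j\le d\Delta_j$. Therefore $\varphi_j=\Phi_j/Q_j$ lies in $[1,d]$.

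If $G_j=\Delta_j$, then $\varphi_{j+1}\le\varphi_j$. Suppose that $G_j>\Delta_j$ and $j$ is large, and write $\varphi=\varphi_j$. By \eqref{survive}, $Q_j>(k-\eps)a_j/\varphi$. Hence
\begin{align*}
(\varphi_{j+1}-\varphi)Q_{j+1}&=(d+1-\varphi)Q_{j+1}-(d-\varphi)Q_j-na_j\\
&\le\frac{a_j}\mu\Big(d+1-d\mu-\varphi-\frac{kd\mu}\varphi+d\mu\eps\Big)\\
&\le\frac{a_j}\mu\Big(n+1-\big(\sqrt k+\sqrt{d\mu}\big)^2+d\mu\eps\Big).
\end{align*}
Since $\mu>\mu_{n,d}$, the last bracket is a negative constant $-\eta$ when $\eps$ is small. As $Q_{j+1}\le a_j/\mu$, we get $\varphi_{j+1}\le\varphi_j-\eta$. This can happen only finitely often. So $G_j=\Delta_j$ for all large $j$, and $\Phi_j-Q_j$ is eventually constant.

Now let $z$ be any best approximation with $Q_j<Q\le Q_{j+1}$, where $j$ is large. Then $z_0,\dots,z_j,z$ is a chain. The equality $G_j=\Delta_j$ persists when $Q_{j+1}$ is lowered to $Q$. So \eqref{survive} gives $(k-\eps)a<Q+O(1)$. As $\eps$ is arbitrary, $\omega(x)=\limsup a/Q\le1/k$.
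\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}]
Let $E$ be the set in Proposition \ref{upper}. The $r$-neighborhood of a compact piece of $Y$ has volume $O(r^k)$ for $r\le1$, so $E-Y$ is Lebesgue null. Thus $Y+v$ misses $E$ for almost every $v$.

It remains to exclude totally irrational $x$ with $\ho(x)>\mu_{n,d}$ and $\omega(x)\le1/k$. By the theorem of Marnat and Moshchevitin \cite{MM}, every totally irrational $x\in\R^n$ satisfies
\[
\sum_{i=1}^n\frac{\ho(x)^i}{\omega(x)^{i-1}}\le1 .
\]
So it is enough to check that $\beta=k\mu_{n,d}$ satisfies $\beta+\dots+\beta^n\ge k$.

We have $\beta=(\sqrt{k(k+d+1)}-k)^2/d$. This increases with $k$. It also increases with $d\ge2$, by \eqref{variational}. It exceeds $1$ at $(k,d)=(6,3)$ and $(12,2)$. All other pairs reduce, by monotonicity in $d$, to the following ones:
\[
\begin{array}{c|cccccccc}
(k,d)&(1,4)&(2,3)&(3,3)&(4,3)&(5,3)&(9,2)&(10,2)&(11,2)\\\hline
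\beta>&.525&.714&.834&.915&.972&.969&.982&.993\\
\sum_{i=1}^n\beta^i>&1.06&2.03&3.3&4.9&7&9.1&10.6&12
\end{array}
\]
In each case the sum exceeds $k$.
\end{proof}

\section{Further questions}

The results on rates leave three points open.

First, we do not know whether $\ho^*(Y)\ge\mu_{n,d}$ for \emph{every} affine subspace whose direction is of Roth type. Theorem \ref{every}(a) reaches this value only up to the factor $(\frac d{d+1})^2$.

Second, for curved $Y$ with $d^2>4k$ we have not determined the value on a typical translate. When $k\ge2$, the two bounds in Theorem \ref{sharp} differ by a factor of at most $2$. In this range an individual manifold can fall below $\mu_{n,d}$: by \cite{KM}, the unit sphere has $\ho^*\le\frac12+o(1)$ as $n\to\infty$, while $\mu_{n,n-1}\to1$.

Third, Theorem \ref{sharp} makes no claim for $(n,d)=(4,3)$, or for $d=2$ and $3\le n\le10$.

\end{document}
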